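# Clustering and the rank filtration of global K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausmann and Ostermayr identified the subquotients of the modified rank filtration of global K-theory in terms of posets of direct sum decompositions. We give a short proof that treats topological and algebraic K-theory together. The equivalence is induced by single-linkage clustering, and a homotopy inverse of the clustering map is given by a formula. We also prove the other three main results of their paper.

## 1. Introduction

We treat two cases in parallel.

* **Case (u).** $X=ku$ is connective global K-theory, $M=\mathbb C^n$ and $K=K_n=U(n)$. The letter $G$ denotes a compact Lie group, and representations of rank $m$ are unitary representations of dimension $m$.
* **Case (R).** $X=kR$ is the global algebraic K-theory of a discrete ring $R$ with invariant basis number, $M=R^n$ and $K=K_n=GL_n(R)$. The group $G$ is finite, and representations of rank $m$ are $RG$-modules that are free of rank $m$ over $R$.

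A *decomposition* of $M$ is a set of non-zero subspaces with orthogonal sum $M$, respectively of non-zero free submodules with direct sum $M$. Let $P$ be the poset of decompositions with at least two summands, where $\lambda\le\mu$ if $\lambda$ refines $\mu$. It is topologised as the disjoint union of its $K$-orbits. Let $*=X^0\subset X^1\subset\cdots$ be the modified rank filtration, recalled in §2, and let $\diamond$ denote unreduced suspension.

**Theorem A** (Hausmann–Ostermayr [HO]). *In both cases, for every $n\geq1$, there is a global equivalence*
$$X^n/X^{n-1}\;\simeq\;\Sigma^\infty\big(E_{gl}K_+\wedge_K|P|^\diamond\big).$$

### Previous proofs

The non-equivariant statement is due to Arone and Lesh [AL1, AL2]. Later treatments of related non-equivariant filtrations are [ABS] and [CZ]. The only proof of the global statement that I know is that of [HO]. Section numbers and comparisons refer to its arXiv version.

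That proof begins with an easy change of coordinates, which expresses $X^n/X^{n-1}$ through a space $N$ of normalised configurations. We keep this step (Lemma 1). The difficulty is to compare $N$ with $|P|$.

In [HO, §3.2] the comparison passes through a third object, a homotopy colimit over $P$ of spaces of "regular" configurations. A homotopy coherent cone maps this object to $N$. The resulting map is analysed using two nested filtrations, a universal space computation for symmetric groups, and equivariant cell structures from an appendix. The outcome is a zigzag that is an equivalence after one suspension.

### What is new

1. We replace that comparison by a direct map $c\colon N\to|P|$, an explicit section, and a straight-line homotopy (Proposition 2). No intermediate space, filtration of $N$ or cell structure on $N$ is used. The conclusion is also stronger: $E_{gl}K\times_Kc$ is a global equivalence without suspending.

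2. We compute $\underline\pi_0$ of the rank and complexity filtrations (Theorems B and C) without the attaching maps and homotopy pushout squares constructed in [HO, §§3.4, 3.5, 7.3]. After collapsing the one-point configurations, the boundary map can be read off from a single homotopy.

For completeness, §5 proves the remaining main result of [HO], on the subquotients of the complexity filtration (Theorem D). There we follow their outline and claim no new idea.

Single-linkage clustering and its continuity are classical; see [CM]. The relation between ultrametrics and the partition complex appears in [AK]. Our section is an equivariant form of the classical embedding of a finite ultrametric space in Euclidean space.

## 2. Definitions and standard facts

Spaces are compactly generated. We use the models of [HO], which come from [S2, S3].

In case (u), spectra are orthogonal spectra, indexed on finite-dimensional real inner product spaces $V$. Let $E_m(V)$ be the space of linear isometric embeddings $\mathbb C^m\to\operatorname{Sym}(\mathbb C\otimes V)$.

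In case (R), spectra are symmetric spectra, indexed on the spaces $V=\mathbb R^J$ for finite sets $J$. Let $R[J]$ be the polynomial ring on $J$. Let $E_m(V)$ be the realisation of the category whose objects are the split monomorphisms $R^m\to R[J]$, with exactly one morphism between any two objects.

In both cases, $X(V)$ is the value on $S^V$ of the $\Gamma$-space
$$A_+\longmapsto\coprod_{(n_a)\in\mathbb N^A}E_{\sum n_a}(V)\Big/\prod_aK_{n_a}.$$
A point of $X(V)$ is thus a finite configuration $(W_i,x_i)$ of points $x_i\in S^V$ with labels $W_i$. Labels add when points collide, and they disappear at $\infty$. In case (R), the tuple of labels is a point in the nerve of a groupoid of tuples of submodules. The subspectrum $X^n$ consists of the configurations of total rank at most $n$.

Put $E=E_n$ and $B_m=E_m/K_m$. For a space $T$, we regard $T^\diamond$ as the mapping cone of $T_+\to S^0$, with cone coordinate $t\in[0,\infty]$ and basepoint $t=\infty$. In particular $\emptyset^\diamond=S^0$.

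Let $\mathcal U$ be a complete $G$-universe. In case (R), take it to be spanned by a countable $G$-set containing every orbit infinitely often. For a functor $T$ of $V$, put $T(\mathcal U)=\operatorname{colim}_{V\subset\mathcal U}T(V)$. All such colimits below are along closed embeddings. A *graph subgroup* of $K\times G$ is a closed subgroup $\Gamma$ with $\Gamma\cap K=1$. It is the graph of a homomorphism $H\to K$ from a closed subgroup $H\le G$.

The proof of Theorem A uses four standard facts.

**(F1)** *$E$ is a model of $E_{gl}K$.* That is, $E(\mathcal U)$ is a $K$-free cofibrant $(K\times G)$-space whose fixed points under every graph subgroup are contractible. Cofibrant means a retract of an equivariant cell complex.

In case (u) this is the usual Stiefel model. In case (R) it suffices to find one fixed object, that is, an $R$-split equivariant embedding of a given $H$-representation $W$ in $R[J]$. Now $W$ is $R$-split in $\operatorname{map}(H,W)\cong(RH)^n$, and $R[J]$ has infinitely many free orbits of monomials whenever $J$ is non-empty and faithful.

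**(F2)** *If a $(K\times G)$-map $f$ is a $\Gamma$-homotopy equivalence for every graph subgroup $\Gamma$, then $E(\mathcal U)\times_Kf$ is a $G$-homotopy equivalence.* This follows by induction over cells, because $((K\times G)/\Gamma)\times_Kf=G\times_Hf$.

**(F3)** *Any two equivariant linear isometric embeddings between complete universes are homotopic through such embeddings* [LMS, II.1.5]. In particular, each is homotopic to an isomorphism.

**(F4)** *The groups $\pi_*^G(\Sigma^\infty_+T)$ are the equivariant stable homotopy groups of the $G$-space $T(\mathcal U)_+$,* by cofinality and compactness. *Mapping cones give long exact sequences. A map inducing isomorphisms on all $\pi^G_*$ is a global equivalence.* For symmetric spectra we mean the naive homotopy groups, and the last assertion is [H2, Prop. 4.5].

## 3. Proof of Theorem A

### 3.1 Polar coordinates

Let $D_m$ be the space of ordered decompositions $W=(W_1,\dots,W_m)$ of $M$, and write $d_i=\operatorname{rk}W_i$. For any real inner product space $V$, let $N(V)$ be the quotient of
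$$\coprod_m\Big\{(W,x)\in D_m\times V^m:\ \sum d_ix_i=0,\ \ \sum d_i|x_i|^2=1\Big\}$$
by permuting indices and by merging coincident points, adding their labels. The group $K$ acts on the labels.

Any pair $(W,x)$ in which the $x_i$ are not all equal can be normalised by a translation and a positive rescaling. We write $\langle W_i,x_i\rangle\in N(V)$ for the result. It depends continuously on $(W,x)$.

**Lemma 1.** $X^n/X^{n-1}\cong\Sigma^\infty(E_+\wedge_KN^\diamond)$.

*Proof* (as in [S1] and [HO, §3.1]). If $\sum n_a=n$, then
$$E(V)\big/\textstyle\prod K_{n_a}=E(V)\times_K\big(K/\prod K_{n_a}\big),$$
and $K/\prod K_{n_a}$ is the space of ways to write $M$ as a sum with the given ranks. Hence $(X^n/X^{n-1})(V)=E(V)_+\wedge_KQ$, where $Q$ is the quotient of $\bigvee_m(D_m)_+\wedge S^{V^m}$ by permuting and merging.

On $V^m$, split off the centre of mass and use polar coordinates on the complement. Permuting and merging preserve $\sum d_ix_i$ and $\sum d_i|x_i|^2$, so these coordinates descend to a homeomorphism
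$$N(V)^\diamond\wedge S^V\longrightarrow Q,\qquad \big((W_i,x_i),t,v\big)\longmapsto(W_i,\,v+tx_i).\tag{1}$$
It is equivariant and compatible with the structure maps. ∎

### 3.2 Clustering

**Proposition 2.** *There is a natural $K$-map $c$ from $N$ to the constant functor $|P|$ such that $c\colon N(\mathcal U)\to|P|$ is a $\Gamma$-homotopy equivalence for every $G$ and every graph subgroup $\Gamma\le K\times G$.*

*Proof.* **The map.** Let $x_1,\dots,x_m\in V$ be not all equal. For $r\ge0$, join $i$ and $j$ by an edge if $|x_i-x_j|^2\le r$. Let $\pi_r$ be the partition of $\{1,\dots,m\}$ into the components of this graph. It becomes coarser as $r$ grows, and it has at least two blocks exactly on an interval $[0,\rho)$ with $0<\rho<\infty$.

For a partition $\pi$ with at least two blocks, let $t_\pi(x)$ be the proportion of $[0,\rho)$ on which $\pi_r=\pi$. Let $W_\pi\in P$ be obtained by adding the $W_i$ over each block of $\pi$. The partitions with $t_\pi(x)>0$ form a chain, so we may define
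$$c\langle W_i,x_i\rangle=\sum_\pi t_\pi(x)\,W_\pi\ \in|P|.$$

If every $|x_i-x_j|^2$ changes by at most $\varepsilon$, the graph changes only for a set of $r$ of measure at most $m^2\varepsilon$. So the $t_\pi$ are continuous. The formula is unaffected by permuting and merging, by translating and rescaling, and by isometric embeddings of $V$. Thus $c$ is a continuous natural $K$-map.

**Orthonormal vectors.** Let $\Gamma$ be the graph of $H\to K$, and identify $\Gamma$ with $H$. We need a finite-dimensional orthogonal $H$-representation $Z$ and vectors $e(\lambda,W)\in Z$, for $W\in\lambda\in P$, that are continuous and equivariant in $(\lambda,W)$ and satisfy:

> For each chain $\lambda_0<\dots<\lambda_k$, the family $\big(e(\lambda_j,W)\big)_{0\le j\le k,\ W\in\lambda_j}$ is orthonormal.

It is enough to arrange this for each single $\lambda$. Indeed, the members of a chain have different cardinalities, so we can then replace $Z$ by $Z^n$ and put $e(\lambda,W)$ in the $|\lambda|$-th copy.

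In case (u), take the Hermitian matrices with the trace form, and let $e(\lambda,W)$ be the orthogonal projection onto $W$ divided by $\sqrt{\dim W}$.

In case (R), let $J$ be the finite $H$-set with $n$ orbits of each type, and take $Z=\mathbb R^J$. The pairs $(\lambda,W)$ with $\lambda$ in a given $H$-orbit of $P$ form an $H$-set with at most $n$ orbits. Embed each of these $H$-sets separately in the basis $J$.

**The section.** Given a chain $\lambda_0<\dots<\lambda_k$ and $W\in\lambda_0$, let $W^j$ be the summand of $\lambda_j$ containing $W$. Define
$$s\colon|P|\to N(Z),\qquad s\Big(\sum_jt_j\lambda_j\Big)=\Big\langle W,\ \sum_j\sqrt{t_j}\;e(\lambda_j,W^j)\Big\rangle_{W\in\lambda_0}.$$
Suppose that two summands of $\lambda_0$ first merge in $\lambda_l$, where $l=k+1$ if they never merge. By orthonormality, their squared distance before normalisation is
$$2(t_0+\dots+t_{l-1}).\tag{2}$$
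Since $\lambda_k$ has at least two summands, the points are not all equal. Omitting a vertex with $t_j=0$ gives the same configuration. Hence $s$ is a continuous $H$-map.

By (2), we have $\rho=2$, and the clusters give the decomposition $\lambda_l$ exactly when
$$2(t_0+\dots+t_{l-1})\le r<2(t_0+\dots+t_l).$$
Therefore $c\circ s=\mathrm{id}$.

**The homotopy.** Let $(W_i,x_i)$ be a normalised configuration in $\mathcal U$. Write $W_{\pi,i}$ for the summand of $W_\pi$ containing $W_i$. Then
$$sc\langle W_i,x_i\rangle=\langle W_i,z_i\rangle,\qquad z_i=\sum_\pi\sqrt{t_\pi(x)}\;e(W_\pi,W_{\pi,i}).$$
The $z_i$ are continuous in $(W,x)$, and $z_i=z_j$ whenever $x_i=x_j$. Neither the $x_i$ nor the $z_i$ are all equal. So
$$\big\langle W_i,\ ((1-\theta)x_i,\ \theta z_i)\big\rangle\in N(\mathcal U\oplus Z),\qquad0\le\theta\le1,$$
is a well-defined $H$-homotopy from the inclusion $\iota\colon N(\mathcal U)\to N(\mathcal U\oplus Z)$ to $s\circ c$.

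Both $\mathcal U$ and $\mathcal U\oplus Z$ are complete $H$-universes, so $\iota$ is an $H$-homotopy equivalence by (F3). Thus $s\colon|P|\to N(\mathcal U\oplus Z)$ has a left inverse and a right homotopy inverse. It is therefore an $H$-homotopy equivalence. Since $sc\simeq\iota$, so is $c$. ∎

### 3.3 Conclusion

By Proposition 2 and (F2), the map $E\times_Kc$ is a $G$-homotopy equivalence on $\mathcal U$ for every $G$. For $T=N$ or $T=|P|$, the based space $E_+\wedge_KT^\diamond$ is the mapping cone of $(E\times_KT)_+\to(B_n)_+$. By (F4) and the five lemma,
$$X^n/X^{n-1}\cong\Sigma^\infty(E_+\wedge_KN^\diamond)\xrightarrow{\ c\ }\Sigma^\infty(E_+\wedge_K|P|^\diamond)$$
is a global equivalence. This proves Theorem A. ∎

### 3.4 The quotient is the homotopy cofibre

This is also elementary. For $a>0$, define $\kappa_a\colon S^V\to S^V$ by $\kappa_a(v)=v/(1-a|v|)$ if $|v|<1/a$, and $\kappa_a(v)=\infty$ otherwise. With $\kappa_0=\mathrm{id}$, these maps form a continuous family of based equivariant maps. They act on configurations and preserve each $X^n(V)$.

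**Lemma 3.** *The projection $X^n\cup CX^{n-1}\to X^n/X^{n-1}$ is a based equivariant homotopy equivalence in each level.*

*Proof.* Define a continuous invariant function $u$ on $X^n(V)$ by $u=\min(1,1/\max|x_i|)$ on configurations of rank $n$, and $u=0$ on $X^{n-1}(V)$. If $u(y)<1$, then $\kappa_1(y)\in X^{n-1}(V)$.

Send $y$ to $\kappa_1(y)$, raised to height $\max(0,1-2u(y))$ in the cone, whose vertex has height $1$. This defines a map from the quotient to the mapping cone. The composite on the quotient is induced by $\kappa_1$. The composite on the mapping cone is homotopic to the map induced by $\kappa_1$, by a linear homotopy of the height. Finally, $\kappa_1\simeq\kappa_0$. ∎

## 4. The zeroth homotopy groups

Replacing every $E_m$ by a point turns $X$ into the spectrum $Sp$ of infinite symmetric products of spheres. It also gives the map $X\to Sp$ that replaces each label by its rank. The $n$-th stage $A_n$ of the *complexity filtration* is the double mapping cylinder of
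$$Sp^n\longleftarrow X^n\longrightarrow X.$$
Lemmas 1 and 3 hold for $Sp$ with the same proofs. For $Sp$, a "representation of rank $m$" is just the number $m$, and $\operatorname{Ind}_H^Gm=[G:H]m$.

Recall that $\underline\pi_0=\{\pi_0^G\}_G$ is a global functor: it has restrictions along all homomorphisms and transfers along inclusions. We use one more standard fact.

**(F5)** (tom Dieck; see [S2, §§3.3, 4.1, 4.2].) *The homotopy groups of $\Sigma^\infty_+T$ vanish in negative degrees. The group $\pi_0^G(\Sigma^\infty_+T)$ is free abelian on the classes $\operatorname{tr}_H^G[x]$, indexed by conjugacy classes of pairs $(H,[x])$, where $H$ has finite Weyl group and $[x]\in\pi_0(T(\mathcal U)^H)$. For a compact Lie group $L$, the global functor $\underline\pi_0(\Sigma^\infty_+B_{gl}L)$ is free on its tautological class.*

In case (R), we must check that the naive homotopy groups are the true ones. Fix $G$. The inclusions
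$$E_m(V)\to E_m(V\oplus\mathcal U)\leftarrow E_m(\mathcal U)$$
connect each spectrum of this section naturally to an orthogonal $G$-spectrum. On homotopy groups, the two maps are induced by the two inclusions $\mathcal U\to\mathcal U\oplus\mathcal U$ in the labels. Any two equivariant injections of sets of variables induce isomorphic functors on labels, so both inclusions act by maps homotopic to an isomorphism. Our spectra are therefore $G$-semistable for every $G$. Hence their naive homotopy groups are the true ones, with the usual transfers ([H1, §3], [H2, Prop. 4.13]).

Put $F_m=\underline\pi_0(\Sigma^\infty_+B_m)$. The components of $B_m(\mathcal U)^G$ are the isomorphism classes of rank $m$ representations of $G$, so each such representation $W$ has a class $[W]\in F_m(G)$. For $m\le n$, the one-point configurations give a map $\Sigma^\infty_+B_m\to X^n$.

**Theorem B.** *For $X=ku$, $kR$ or $Sp$, the map $F_1\oplus\dots\oplus F_n\to\underline\pi_0X^n$ is surjective. Its kernel is generated as a global functor by the elements*
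$$[W\oplus W']-[W]-[W'],\qquad[\operatorname{Ind}_H^GW]-\operatorname{tr}_H^G[W],\tag{3}$$
*where $H$ has finite index and the sum, respectively the induced representation, has rank at most $n$.*

For $ku$, and for $kR$ with $R$ finite, $F_m$ is free on the tautological representation $\tau_m$ of $K_m$. The elements (3) are then restrictions of their universal examples, over $K_k\times K_l$ with $k+l\le n$ and over $\Sigma_i\wr K_j$ with $ij\le n$. For the second kind, $G$ acts transitively on the $i$ cosets, so the double coset formula has a single term. This is the finite presentation stated in [HO].

*Proof.* We induct on $n$, starting from $X^0=*$. Put
$$Y=X^{n-1}\vee\Sigma^\infty_+B_n,\qquad T=E\times_KN.$$
By Lemma 3, the mapping cone of $Y\to X^n$ is equivalent to that of $\Sigma^\infty_+B_n\to X^n/X^{n-1}$. In the coordinates (1), the latter map is the inclusion of the end $t=0$, which has the homotopy extension property. So the mapping cone is equivalent to $X^n/Y\cong S^1\wedge\Sigma^\infty_+T$. By (F5) and induction, $X^n$ is connective, and there is an exact sequence
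$$\underline\pi_0(\Sigma^\infty_+T)\xrightarrow{\ \partial\ }\underline\pi_0X^{n-1}\oplus F_n\longrightarrow\underline\pi_0X^n\longrightarrow0.\tag{4}$$

By (F5), the left-hand term is generated by the classes of $G$-fixed normalised configurations $x=(W_i,x_i)_{i\in I}$, for varying $G$. Here the $x_i\in V$ are distinct and $|I|\ge2$. In case (R), the tuple of labels lies in a fixed simplex of the nerve, and we move it to a vertex. Then $G$ permutes the points and their labels compatibly, and
$$W:=\bigoplus_{i\in I}W_i\cong\bigoplus_{i\in I/G}\operatorname{Ind}_{G_i}^GW_i.$$
Conversely, every representation of rank $n$ with a $G$-invariant decomposition into at least two summands arises in this way. To see this, embed the representation in the space of labels and the $G$-set $I$ in some $V$.

We claim that
$$\partial[x]=\pm\Big([W]-\sum_{i\in I/G}\operatorname{tr}_{G_i}^G[W_i]\Big).\tag{5}$$
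By (1), the suspension of $[x]$ in $\pi_1^G(X^n/Y)$ is represented by $(t,v)\mapsto(W_i,v+tx_i)$. Choose $a$ with $2/a<\min_{i\ne j}|x_i-x_j|$. Composing with $\kappa_a$ does not change the class, because the homotopy from $\kappa_0$ to $\kappa_a$ preserves $Y(V)$.

For $t\ge1$, at most one point survives $\kappa_a$, and its label has rank less than $n$. So the class comes from the map of pairs
$$f\colon\big([0,1]_+\wedge S^V,\ \{0,1\}_+\wedge S^V\big)\to\big(X^n(V),Y(V)\big),\qquad f_t(v)=\big(W_i,\kappa_a(v+tx_i)\big).$$
Hence $\partial[x]=\pm([f_0]-[f_1])$.

The map $f_0(v)=(W,\kappa_av)$ represents $[W]\in F_n(G)$. The map $f_1$ is the Pontryagin–Thom collapse $S^V\to I_+\wedge S^V$ around the points $-x_i$, followed by $(i,v)\mapsto(W_i,v)\in X^{n-1}(V)$. By the definition of finite index transfers, it represents the sum in (5). This proves the claim.

The elements (5) include all non-zero elements (3) of rank $n$: take $I$ to be two fixed points or a single orbit. Conversely, each element (5) is a sum of elements (3) of rank at most $n$, up to sign. The theorem now follows from (4) and the induction hypothesis. ∎

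Letting $n\to\infty$ and using (F5) recovers the identification of $\underline\pi_0kR$ with the representation ring functor $\operatorname{Rep}_R$.

Write $1$ for the class of the trivial representation of rank one.

**Theorem C.** *For $X=ku$ or $kR$, the map $\underline\pi_0X\to\underline\pi_0A_n$ is surjective. Its kernel is generated as a global functor by the elements $[W]-n\cdot1$ with $W$ of rank $n$. For $ku$, and for $kR$ with $R$ finite, it is generated by the single element $\tau_n-n\cdot1$.*

*Proof.* Let $\mathcal I\subset\underline\pi_0X^n$ be generated by the elements $[W]-\operatorname{rk}(W)\cdot1$ with $\operatorname{rk}W\le n$. The rank map induces $\underline\pi_0X^n/\mathcal I\to\underline\pi_0Sp^n$.

For $Sp$, each $F_m$ is free on the class $[m]$ at the trivial group. The assignment $[m]\mapsto m\cdot1$ respects the relations (3), since for $[G:H]m\le n$ we have
$$\operatorname{tr}_H^G(m\cdot1)=[\operatorname{Ind}_H^G(1^{\oplus m})]\equiv[G:H]m\cdot1\pmod{\mathcal I}.$$
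By Theorem B it defines a map in the other direction. The two maps are inverse on generators, so $\underline\pi_0Sp^n\cong\underline\pi_0X^n/\mathcal I$.

Since $X^n$ is connective, the Mayer–Vietoris sequence shows that $\underline\pi_0A_n$ is the quotient of $\underline\pi_0X$ by the image of $\mathcal I$. Adding trivial summands to $W$ does not change $[W]-\operatorname{rk}(W)\cdot1$, so representations of rank exactly $n$ suffice. Each of these is a restriction of $\tau_n$. ∎

## 5. The subquotients of the complexity filtration

For $\lambda\in P$, let $K_\lambda\le K$ be the subgroup preserving each summand of $\lambda$. Let $\overline{\mathcal C}$ consist of these *complete* subgroups and the trivial subgroup. Call a closed subgroup $\Gamma\le K\times G$ *admissible* if $\Gamma\cap K\in\overline{\mathcal C}$.

A *global universal space* for $\overline{\mathcal C}$ is a functor from the index spaces $V$ to $K$-spaces, with closed embeddings as structure maps, such that for every $G$ its value on $\mathcal U$

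* is $(K\times G)$-cofibrant,
* has only admissible isotropy groups, and
* has contractible fixed points under every admissible subgroup.

Its quotient by $K$ is denoted $B_{gl}\overline{\mathcal C}$.

**Theorem D.** *For $ku$, and for $kR$ with $R$ an integral domain in which $2\ne0$, there is a global equivalence*
$$A_n/A_{n-1}\simeq\Sigma^\infty(B_{gl}\overline{\mathcal C})^\diamond.$$

*Proof.* The quotient $A_n/A_{n-1}$ is the mapping cone of $X^n/X^{n-1}\to Sp^n/Sp^{n-1}$. By Lemma 3, it is also the homotopy cofibre of $A_{n-1}\to A_n$. Under Lemma 1 the map is induced by $E\to*$. Its cone is therefore the suspension spectrum of
$$(E^\diamond\wedge N^\diamond)/K\cong\big((E*N)/K\big)^\diamond.$$
We check that the join $E*N$ is a global universal space for $\overline{\mathcal C}$.

*Isotropy.* A configuration of distinct points whose labels form $\mu\in P$ has $K$-stabiliser $K_\mu$. All points of the join outside $N$ have trivial $K$-stabiliser.

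*Cofibrancy.* For $\lambda\in P$, let $S_\lambda$ be the space of non-constant functions $\lambda\to\mathcal U$ modulo translation and positive rescaling. It is the unit sphere of $\mathcal U\otimes\overline{\mathbb R}^\lambda$, where $\overline{\mathbb R}^\lambda$ is the reduced permutation representation of the symmetric group $\Sigma_\lambda$.

By equivariant triangulation [I], $S_\lambda$ is $(\Sigma_\lambda\times G)$-cofibrant. The non-injective functions are exactly the points with non-trivial $\Sigma_\lambda$-isotropy, so their inclusion is a cofibration.

Filter $N(\mathcal U)$ by the number of points. Each step attaches finitely many spaces $K\times_{\operatorname{Stab}(\lambda)}S_\lambda$ along the non-injective functions, and $\operatorname{Stab}(\lambda)$ acts through $\Sigma_\lambda$. So $N(\mathcal U)$ is cofibrant, and hence so is its join with $E(\mathcal U)$.

*Fixed points.* Taking fixed points commutes with joins, and a join with a contractible factor is contractible. If $\Gamma\cap K=1$, then $E(\mathcal U)^\Gamma$ is contractible. Suppose instead that $\Gamma\cap K=K_\lambda$.

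We first note that $K_\lambda\le K_\mu$ implies $\lambda\le\mu$ (compare [AL1, Lemma 8.8]). The projection $p$ onto a summand of $\mu$ along the others commutes with $K_\lambda$. It commutes in particular with the sign changes of the summands $W\in\lambda$, so it preserves each $W$, because $2$ is not a zero divisor. It commutes with $\operatorname{Aut}(W)$, so it is a scalar on $W$. This scalar is idempotent, hence $0$ or $1$. Thus $\lambda\le\mu$.

It follows that $N(\mathcal U)^{K_\lambda}=S_\lambda$. It also follows that $\Gamma$, which normalises $K_\lambda$, preserves $\lambda$. Put $H=\Gamma/K_\lambda\le G$. Then $N(\mathcal U)^\Gamma$ is the unit sphere of $(\mathcal U\otimes\overline{\mathbb R}^\lambda)^H$. This vector space is infinite-dimensional, because $\mathcal U$ contains infinitely many copies of the non-zero $H$-representation $\overline{\mathbb R}^\lambda$. So the sphere is contractible. ∎

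**Remark.** For $ku$, [HO] also states Theorem D with the complete subgroups replaced by the larger collection of subgroups acting non-isotypically on $\mathbb C^n$. Only the fixed point condition needs a new check.

Suppose that $L=\Gamma\cap K$ has isotypical decomposition $\nu\in P$. Let $(e_U)_{U\in\nu}$ be the standard basis of the $\Gamma/L$-representation $\mathbb R^\nu$. Each label of an $L$-fixed configuration of distinct points is the sum of its intersections with the $U\in\nu$. So, omitting zero labels,
$$\big\langle W_i\cap U,\ ((1-\theta)x_i,\ \theta e_U)\big\rangle_{i,U}$$
is a null-homotopy of $N(\mathcal U)^\Gamma\to N(\mathcal U\oplus\mathbb R^\nu)^\Gamma$. It is continuous because, under the embedding $(W_i,x_i)\mapsto\sum\operatorname{pr}_{W_i}\otimes x_i$, it is a normalised linear homotopy. This inclusion is also a homotopy equivalence by (F3). Hence $N(\mathcal U)^\Gamma$ is contractible.

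## References

[ABS] G. Arone, I. Barnea, T. Schlank, *Suspension spectra of matrix algebras, the rank filtration, and rational noncommutative CW-spectra*, arXiv:2101.09778.

[AK] F. Ardila, C. Klivans, *The Bergman complex of a matroid and phylogenetic trees*, J. Combin. Theory Ser. B 96 (2006).

[AL1] G. Arone, K. Lesh, *Filtered spectra arising from permutative categories*, J. reine angew. Math. 604 (2007).

[AL2] G. Arone, K. Lesh, *Augmented Γ-spaces, the stable rank filtration, and a bu analogue of the Whitehead conjecture*, Fund. Math. 207 (2010).

[CM] G. Carlsson, F. Mémoli, *Characterization, stability and convergence of hierarchical clustering methods*, J. Mach. Learn. Res. 11 (2010).

[CZ] J. Campbell, I. Zakharevich, *A stable rank filtration on direct sum K-theory*, with an appendix by A. Kupers, arXiv:2501.01609.

[H1] M. Hausmann, *G-symmetric spectra, semistability and the multiplicative norm*, J. Pure Appl. Algebra 221 (2017).

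[H2] M. Hausmann, *Symmetric spectra model global homotopy theory of finite groups*, Algebr. Geom. Topol. 19 (2019).

[HO] M. Hausmann, D. Ostermayr, *Filtrations of global equivariant K-theory*, Math. Z. 295 (2020); arXiv:1510.04011.

[I] S. Illman, *The equivariant triangulation theorem for actions of compact Lie groups*, Math. Ann. 262 (1983).

[LMS] L. G. Lewis, J. P. May, M. Steinberger, *Equivariant stable homotopy theory*, Lecture Notes in Math. 1213, Springer, 1986.

[S1] S. Schwede, *Equivariant properties of symmetric products*, J. Amer. Math. Soc. 30 (2017).

[S2] S. Schwede, *Global homotopy theory*, Cambridge University Press, 2018.

[S3] S. Schwede, *Global algebraic K-theory*, J. Topol. 15 (2022).
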